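\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Pseudo-localisation via the maximal function]
{Pseudo-localisation of singular integrals\\ via the maximal function}
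\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-localisation principle, due to J.~Parcet in $L^2$ and to
T.~Hyt\"onen in $L^p$, says that a singular integral $Tf$ is exponentially
small in $s$ outside a set $\Sigma_{f,s}$ determined by the dyadic martingale
differences of $f$. We give a short proof for all $p\in(1,\infty)$, based on a
selection of maximal cubes and the Hardy--Littlewood maximal theorem. For
kernels of H\"older exponent $\gamma$, it improves Hyt\"onen's decay
$(1+s)2^{-s\min(\gamma,1/2,1/p')}$ to the optimal $2^{-s\gamma}$, and it applies
to functions with values in any Banach space.
\end{abstract}

\maketitle

\section{Introduction}

A singular integral spreads a function beyond its support, but cancellation
limits the amount that travels far. For a single function of mean zero on a
cube, this is the first estimate of Calder\'on--Zygmund theory. In his work on
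non-commutative weak type inequalities, J.~Parcet \cite{Parcet} needed a form of
it which treats all scales at once. To a function $f$ and a number $s\in\N$ he
attached a set $\Sigma_{f,s}\subseteq\R^n$ (see Definition~\ref{def:Sigma}), and
he proved inequalities of the type
\begin{equation}\label{eq:general}
  \Big(\int_{\Sigma_{f,s}^c}\abs{Tf(x)}^p\ud x\Big)^{1/p}
  \lesssim\delta_p(s)\Norm{f}{p}
\end{equation}
for all normalised Calder\'on--Zygmund operators $T$ whose kernels have H\"older
exponent $\gamma\in(0,1]$. His rates were $\delta_2(s)=(1+s)2^{-s\gamma/4}$,
through a long almost-orthogonality argument, and $\delta_1(s)=2^{-s\gamma}$,
much more easily \cite[Theorem~A.5]{Parcet}.

The other exponents, left open in \cite[Section~A.4]{Parcet}, were settled by
T.~Hyt\"onen \cite{Hytonen}, who obtained \eqref{eq:general} with
\begin{equation}\label{eq:HytonenRate}
  \delta_p(s)=(1+s)2^{-s\min(\gamma,1/2,1/p')},\qquad p\in(1,\infty).
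\end{equation}
His proof combines the unconditionality of the Haar basis, Figiel's approach to
the $T(1)$ theorem \cite{Figiel}, and a decoupling inequality for tangent
martingales. Mei and Parcet \cite{MeiParcet} had shortened a part of the
original $L^2$ argument, and the simplest earlier proof known to us is that of
L.~Cadilhac \cite{Cadilhac}. He obtains $\delta_2(s)=2^{-s\gamma/2}$ from a
correction of the kernel, a double martingale expansion and Schur's lemma, and
then reaches an $L^p$ result by martingale inequalities and interpolation. Each
of these proofs constructs a linear operator which agrees with $T$ on $f$
outside $\Sigma_{f,s}$, and estimates its norm on the whole space. This is a
problem of $T(1)$ type.

The purpose of this paper is to show that this problem need not be solved. We
keep $f$ fixed and note that, unless $\Sigma_{f,s}=\R^n$, it is a sum of
functions of mean zero on \emph{disjoint} cubes, each at least $2^s$ times its
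side-length away from $\Sigma_{f,s}^c$. Thus $f$ has the form of the bad part of
a Calder\'on--Zygmund decomposition, and the usual treatment of the bad part
gives
\begin{equation}\label{eq:introWeighted}
  \int_{\Sigma_{f,s}^c}\abs{Tf}\,w\ud x
  \lesssim 2^{-s\gamma}\int_{\R^n}\abs{f}\,Mw\ud x
\end{equation}
for every $w\geq0$, where $M$ is the Hardy--Littlewood maximal operator. Taking
$w\in L^{p'}(\R^n)$ yields \eqref{eq:general} with $\delta_p(s)=2^{-s\gamma}$.
So Parcet's $L^1$ rate holds for all $p\in(1,\infty)$, and it turns out to be
optimal. In particular, one gets the decay predicted by formal interpolation
between Parcet's two estimates, which \eqref{eq:HytonenRate} does not give for
$p$ near~$1$.

The ingredients are not new. Working with disjointly supported pieces is the
idea of Parcet's $L^1$ estimate, which corresponds to $w=1$ in
\eqref{eq:introWeighted} and is the closest predecessor of our argument. The
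bound for a bad part in terms of $Mw$ is standard in the theory of weighted weak
type inequalities \cite[Chapter~IV]{GCRdF}, and passing to $L^p$ by duality and
the maximal theorem is a classical way of estimating Marcinkiewicz integrals;
cf.~\cite{FS,Zygmund}. Our contribution is the observation that these suffice
for the whole $L^p$ theorem. The proofs in \cite{Cadilhac,Parcet} also cover a
non-commutative version, in which $\Sigma_{f,s}$ becomes a projection in a von
Neumann algebra; we make no claim about that version.

\section{The setting and the main theorem}

Distances in $\R^n$ are measured in the $\ell^\infty$ norm $\abs{\cdot}$. A cube
$Q$ has side-length $\ell(Q)$ and centre $y_Q$, and $\lambda Q$ is the
concentric cube of side-length $\lambda\ell(Q)$. We write $\mathscr{D}_k$ for
the family of cubes $2^{-k}([0,1)^n+m)$, $m\in\Z^n$, and
$\mathscr{D}:=\bigcup_{k\in\Z}\mathscr{D}_k$. For $I\in\mathscr{D}$ and
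$s\in\N=\{0,1,2,\ldots\}$, the dyadic cube of side-length $2^s\ell(I)$
containing $I$ is called $I^{(s)}$. For $f\in L^1_{\mathrm{loc}}(\R^n)$, put
\begin{equation*}
  \Exp_kf:=\sum_{I\in\mathscr{D}_k}\frac{1_I}{\abs{I}}\int_If\ud y,\qquad
  \D_kf:=\Exp_{k+1}f-\Exp_kf,
\end{equation*}
and $\D_If:=1_I\D_kf$ when $I\in\mathscr{D}_k$.

\begin{definition}[\cite{Hytonen,Parcet}]\label{def:Sigma}
The set $\Sigma_{f,s}$ is the union of the cubes $9Q$, taken over all $k\in\Z$
and all $Q\in\mathscr{D}_k$ on which $\D_{k+s}f$ does not vanish identically.
Equivalently,
\begin{equation*}
  \Sigma_{f,s}=\bigcup_{I\in\mathscr{A}}9I^{(s)},\qquad
  \mathscr{A}:=\{I\in\mathscr{D}:\D_If\not\equiv0\}.
\end{equation*}
\end{definition}

Our terminology for operators follows \cite{Hytonen}. Fix $\gamma\in(0,1]$. A
\emph{normalised kernel} is a function $K(x,y)$, defined for $x\neq y$, such
that
\begin{equation}\label{eq:size}
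  \abs{K(x,y)}\leq\abs{x-y}^{-n}
\end{equation}
and, whenever $\abs{x-y}>2\abs{h}$,
\begin{equation}\label{eq:smooth}
  \abs{K(x+h,y)-K(x,y)}+\abs{K(x,y+h)-K(x,y)}
  \leq\frac{\abs{h}^\gamma}{\abs{x-y}^{n+\gamma}}.
\end{equation}
A \emph{Calder\'on--Zygmund operator} with this kernel acts on $f\in L^p(\R^n)$
by
\begin{equation}\label{eq:T}
  Tf(x)=\int_{\R^n}K(x,y)f(y)\ud y,\qquad x\notin\supp f,
\end{equation}
where $\supp f$ is the closed essential support. The integral converges
absolutely by \eqref{eq:size} and H\"older's inequality. We call $T$
\emph{bounded} if it is a bounded linear operator on $L^p(\R^n)$,
$p\in(1,\infty)$, which satisfies \eqref{eq:T} for a.e.\ $x\notin\supp f$, and
\emph{normalised} if in addition $\Norm{T}{2\to2}\leq1$.

If $T$ is not assumed bounded, integrals of $Tf$ extend over the points where
\eqref{eq:T} defines it. Remark~\ref{rem:pv} shows that the remaining points of
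$\Sigma_{f,s}^c$ may be included as well, by taking principal values. Constants
implicit in $\lesssim$ depend on $n$, $p$ and $\gamma$ only.

\begin{theorem}\label{thm:main}
Let $T$ be a Calder\'on--Zygmund operator with a normalised kernel, and let
$p\in(1,\infty)$ and $f\in L^p(\R^n)$. For all $s\in\N$,
\begin{equation}\label{eq:main}
  \Norm{1_{\Sigma_{f,s}^c}Tf}{p}\lesssim2^{-s\gamma}\Norm{f}{p}.
\end{equation}
Suppose further that $T$ is bounded and normalised, that $\delta>0$, and that
$Q$ is a cube with $\Norm{1_{Q^c}f}{p}\leq\delta\Norm{f}{p}$. Then
\begin{equation}\label{eq:cube}
  \Norm{1_{(\lambda Q)^c}Tf}{p}\lesssim\delta\Norm{f}{p}
  \qquad\text{for all }\lambda\geq\max(2,\delta^{-p'/n}).
\end{equation}
\end{theorem}

This contains both assertions of the main theorem of \cite{Hytonen}. Indeed, let
$\alpha:=\min(\gamma,1/2,1/p')$. The first assertion there is \eqref{eq:main}
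with the larger factor $(1+s)2^{-s\alpha}$. The second is \eqref{eq:cube} for
the admissible pair
\begin{equation*}
  \delta=(1+s)2^{-s\alpha},\qquad\lambda=100\cdot2^{s(1+\alpha p'/n)}.
\end{equation*}

Apart from Lebesgue's differentiation theorem, the proof quotes two classical
results, both found in \cite[Chapter~I]{Stein}. The first is the
Hardy--Littlewood theorem: the operator
\begin{equation*}
  Mw(y):=\sup_{r>0}\frac{1}{(2r)^n}\int_{\abs{x-y}<r}\abs{w(x)}\ud x
\end{equation*}
is bounded on $L^q(\R^n)$ for $q\in(1,\infty)$. The second, needed only for
\eqref{eq:cube}, is the Calder\'on--Zygmund theorem: a bounded and normalised
$T$ with a normalised kernel satisfies $\Norm{T}{p\to p}\lesssim1$ for
$p\in(1,\infty)$.

\section{Reduction to disjoint cubes}\label{sec:reduction}

Fix $f\in L^p(\R^n)$ and $s\in\N$, and write $\Sigma:=\Sigma_{f,s}$. In proving
\eqref{eq:main}, we may assume that $\Sigma\neq\R^n$. Let $\mathscr{M}$ be the
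family of those cubes of $\mathscr{A}$ which are maximal with respect to
inclusion. Being maximal dyadic cubes, they are pairwise disjoint.

\begin{lemma}\label{lem:cubes}
The function $f$ vanishes a.e.\ outside $\bigcup_{I\in\mathscr{M}}I$. Every
$I\in\mathscr{M}$ satisfies $\int_If\ud y=0$ and
\begin{equation}\label{eq:far}
  \abs{x-y}\geq4\cdot2^s\ell(I)\qquad\text{for all }x\in\Sigma^c,\ y\in I.
\end{equation}
\end{lemma}

\begin{proof}
In fact \eqref{eq:far} holds for every $I\in\mathscr{A}$, because $y\in I^{(s)}$
and $x\notin9I^{(s)}$. Used with one fixed $x\in\Sigma^c$, it bounds the
side-lengths of the cubes of $\mathscr{A}$ containing a given point $y$. Hence
each cube of $\mathscr{A}$ lies in a cube of $\mathscr{M}$.

By H\"older's inequality, $\abs{\Exp_jf}\leq2^{jn/p}\Norm{f}{p}\to0$ as
$j\to-\infty$. For $y\in I\in\mathscr{D}_k$, telescoping therefore gives
\begin{equation*}
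  \frac{1}{\abs{I}}\int_If=\Exp_kf(y)=\sum_{j<k}\D_jf(y)
  =\sum_{J\in\mathscr{A},\ J\supsetneq I}\D_Jf(y).
\end{equation*}
If $I\in\mathscr{M}$, the last sum is empty, so $\int_If=0$. If $y$ lies in no
cube of $\mathscr{M}$, then it lies in no cube of $\mathscr{A}$, and the sum is
empty for every $k$. By the differentiation theorem,
$f(y)=\lim_{k\to\infty}\Exp_kf(y)=0$ for almost every such $y$.
\end{proof}

Thus $f=\sum_{I\in\mathscr{M}}1_If$, both a.e.\ and in $L^p(\R^n)$.
Consequently, at almost every $x\in\Sigma^c$ where $Tf$ is defined,
\begin{equation}\label{eq:G}
  \abs{Tf(x)}\leq G(x):=\sum_{I\in\mathscr{M}}\Babs{\int_IK(x,y)f(y)\ud y}.
\end{equation}
For $x\notin\supp f$, this is the countable additivity of the integral
\eqref{eq:T}. If $T$ is bounded, then $Tf=\sum_{I\in\mathscr{M}}T(1_If)$ in
$L^p(\R^n)$, and hence a.e.\ along a subsequence of the partial sums. By
\eqref{eq:far}, each $T(1_If)$ is given by \eqref{eq:T} a.e.\ on $\Sigma^c$, so
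in this case \eqref{eq:G} holds a.e.\ on all of $\Sigma^c$.

\section{The estimate outside $\Sigma_{f,s}$}\label{sec:Sigma}

It remains to bound the function $G$, which we do by testing it against a
weight.

\begin{proposition}\label{prop:weighted}
For every measurable $w\geq0$,
\begin{equation*}
  \int_{\Sigma^c}Gw\ud x\leq C_0\,2^{-s\gamma}\int_{\R^n}\abs{f}\,Mw\ud y,
  \qquad C_0:=\frac{4^n}{1-2^{-\gamma}}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $x\in\Sigma^c$ and $I\in\mathscr{M}$. Since $\int_If=0$, and since
\eqref{eq:far} allows us to use \eqref{eq:smooth} with $h=y_I-y$ for $y\in I$,
\begin{align*}
  \Babs{\int_IK(x,y)f(y)\ud y}
  &=\Babs{\int_I[K(x,y)-K(x,y_I)]f(y)\ud y}\\
  &\leq\int_I\frac{\ell(I)^\gamma}{\abs{x-y}^{n+\gamma}}\abs{f(y)}\ud y.
\end{align*}
For any $y\in\R^n$ and $r>0$, a splitting into the shells
$2^jr\leq\abs{x-y}<2^{j+1}r$ shows that
\begin{equation*}
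  \int_{\abs{x-y}\geq r}\frac{w(x)\ud x}{\abs{x-y}^{n+\gamma}}
  \leq\sum_{j=0}^\infty\frac{(2^{j+2}r)^n}{(2^jr)^{n+\gamma}}Mw(y)
  =C_0\,r^{-\gamma}Mw(y).
\end{equation*}
If $y\in I$ and $r=2^s\ell(I)$, this domain of integration contains $\Sigma^c$,
by \eqref{eq:far}. Tonelli's theorem now gives
\begin{align*}
  \int_{\Sigma^c}Gw\ud x
  &\leq\sum_{I\in\mathscr{M}}\int_I\abs{f(y)}\,\ell(I)^\gamma
     \int_{\Sigma^c}\frac{w(x)\ud x}{\abs{x-y}^{n+\gamma}}\ud y\\
  &\leq C_0\,2^{-s\gamma}\sum_{I\in\mathscr{M}}\int_I\abs{f(y)}Mw(y)\ud y,
\end{align*}
and the cubes of $\mathscr{M}$ are disjoint.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Apply H\"older's inequality on the right side in
Proposition~\ref{prop:weighted}, and take the supremum over all $w\geq0$ with
$\Norm{w}{p'}\leq1$. The result is
\begin{equation}\label{eq:GLp}
  \Norm{1_{\Sigma^c}G}{p}\leq C_0\Norm{M}{p'\to p'}\,2^{-s\gamma}\Norm{f}{p}.
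\end{equation}
Together with \eqref{eq:G}, this proves \eqref{eq:main}.
\end{proof}

Note that the regularity of $K$ in its first variable played no role.

\begin{remark}\label{rem:pv}
The closed set $\supp f$ can meet $\Sigma^c$ in positive measure, for instance
when the cubes of $\mathscr{M}$ have a very small total volume but a dense union
in $[0,1]^n$. If $T$ is not assumed bounded, \eqref{eq:T} assigns no value to
$Tf$ there. Nevertheless, the principal value of the integral exists a.e.\ on
$\Sigma^c$ and obeys \eqref{eq:main}.

Indeed, by \eqref{eq:far}, a cube $I\in\mathscr{M}$ within distance $\eps$ of
$x\in\Sigma^c$ is contained in $\{y:\abs{x-y}\leq2\eps\}$. Hence, by
\eqref{eq:size},
\begin{multline*}
  \Babs{\int_{\abs{x-y}>\eps}K(x,y)f(y)\ud y
   -\sum_{\substack{I\in\mathscr{M}\\ \dist(x,I)>\eps}}\int_IK(x,y)f(y)\ud y}\\
  \leq\frac{1}{\eps^n}\int_{\abs{x-y}\leq2\eps}\abs{f(y)}\ud y.
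\end{multline*}
For a.e.\ $x\in\Sigma^c$, the right side tends to $4^n\abs{f(x)}=0$ as
$\eps\to0$, and $G(x)<\infty$ by \eqref{eq:GLp}. At such a point the principal
value is the sum of the absolutely convergent series over all
$I\in\mathscr{M}$, so it is bounded by $G(x)$.
\end{remark}

\section{The estimate outside a cube}\label{sec:cube}

In \cite{Hytonen,Parcet}, the statement about cubes is deduced from the one
about $\Sigma_{f,s}$. It also follows directly from the size of the kernel.

\begin{proof}[Proof of \eqref{eq:cube}]
The Calder\'on--Zygmund theorem gives
\begin{equation*}
  \Norm{T(1_{Q^c}f)}{p}\lesssim\Norm{1_{Q^c}f}{p}\leq\delta\Norm{f}{p}.
\end{equation*}
If $x\notin\lambda Q$ and $y\in Q$, then $\abs{x-y}\geq\frac12\abs{x-y_Q}$,
because $\lambda\geq2$. By \eqref{eq:size} and H\"older's inequality,
\begin{equation*}
  \abs{T(1_Qf)(x)}\leq2^n\abs{x-y_Q}^{-n}\ell(Q)^{n/p'}\Norm{f}{p}
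  \qquad\text{for a.e. }x\notin\lambda Q.
\end{equation*}
The $L^p$ norm of $\abs{x-y_Q}^{-n}$ over $(\lambda Q)^c$ is a constant multiple
of $(\lambda\ell(Q))^{-n/p'}$. Therefore
\begin{equation*}
  \Norm{1_{(\lambda Q)^c}T(1_Qf)}{p}\lesssim\lambda^{-n/p'}\Norm{f}{p}
  \leq\delta\Norm{f}{p}.
\end{equation*}
Adding the two bounds completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness and a vector-valued extension}

An operator of rank one shows that the decay in \eqref{eq:main} cannot be
improved for any $n$, $p$ or $\gamma$.

\begin{proposition}
Let $p\in(1,\infty)$. For each $s\in\N$, there are a non-zero $f\in L^p(\R^n)$
and a bounded and normalised Calder\'on--Zygmund operator $T$, with a normalised
kernel, such that
$\Norm{1_{\Sigma_{f,s}^c}Tf}{p}\gtrsim2^{-s\gamma}\Norm{f}{p}$.
\end{proposition}

\begin{proof}
Let $Q:=[0,1)^n$. Fix Lipschitz functions $\phi,\psi:\R^n\to[0,1]$, supported in
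$[-1,2]^n$ and $[6,7]^n$ respectively, with $\phi=1$ on $Q$ and
$\psi\not\equiv0$. Put
\begin{equation*}
  u(y):=\sin(2\pi2^sy_1),\qquad f:=1_Qu,\qquad
  K(x,y):=c\,2^{-s\gamma}\psi(x)\phi(y)u(y),
\end{equation*}
and let $T$ be the integral operator with kernel $K$. Since
\begin{equation*}
  \abs{u(y+h)-u(y)}\leq2\pi\min(1,2^s\abs{h})\leq2\pi\,2^{s\gamma}\abs{h}^\gamma,
\end{equation*}
the left sides of \eqref{eq:size} and \eqref{eq:smooth} are $\lesssim c$ and
$\lesssim c\abs{h}^\gamma$ respectively, and both vanish when
$\abs{x-y}>\max(16,2\abs{h})$. Also $\Norm{T}{2\to2}\lesssim c$. So $K$ and $T$
are normalised for some $c>0$ independent of $s$.

The function $f$ vanishes outside $Q$, and $\Exp_kf=0$ for all $k\leq s$. Hence
each $I\in\mathscr{A}$ has $I^{(s)}\subseteq Q$, and
$\Sigma_{f,s}\subseteq[-4,5]^n$. On the other hand, $\Norm{f}{p}\leq1$, and
$Tf=\frac12c\,2^{-s\gamma}\psi$ is supported outside $[-4,5]^n$.
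\end{proof}

Hyt\"onen \cite[Section~6]{Hytonen} also treats functions with values in a UMD
space of type $t$, with the decay $(1+s)^22^{-s\min(\gamma,1/t',1/p')}$. For the
estimate outside $\Sigma_{f,s}$, no condition on the space is needed.

\begin{corollary}
Let $X$ be any Banach space and $p\in(1,\infty)$. Then \eqref{eq:main} holds for
all $f\in L^p(\R^n;X)$, with a constant independent of $X$. If $T$ is bounded on
$L^p(\R^n;X)$, then \eqref{eq:cube} holds for such $f$ as well, with a constant
which also depends on the norm of $T$ on that space.
\end{corollary}

\begin{proof}
The differentiation theorem is valid for Bochner integrals in every Banach
space. With norms in place of absolute values,
Sections~\ref{sec:reduction}--\ref{sec:cube} then apply as they stand: duality
and the maximal theorem are used only for the scalar functions $G$ and $w$, and
the assumed boundedness of $T$ replaces the Calder\'on--Zygmund theorem.
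\end{proof}

When $X$ is a UMD space, Figiel's theorem \cite{Figiel} says that every bounded
and normalised $T$ with a normalised kernel is bounded on $L^p(\R^n;X)$, with
norm controlled by $n$, $p$, $\gamma$ and $X$. So the corollary contains both
parts of the vector-valued result of \cite{Hytonen}.

\end{document}
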